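\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}_2}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Ent}{\mathcal{E}}
\newcommand{\tW}{\tilde W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[A direct construction of monotone solutions]{A direct construction of monotone solutions to $L^2$-monotone master equations}
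\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Meynard's theorem on the existence and uniqueness of continuous monotone solutions to mean field game master equations with $L^2$-monotone coefficients. The characteristics solve an equation $z-SNz=z^0$ in a Hilbert space, where $S$ is linear and skew-symmetric and $N$ is monotone. One estimate and the Minty--Browder theorem show that this equation is well posed, and its decoupling field is the monotone solution. Two of the original regularity assumptions are not needed. The same field solves the equations with common noise and with idiosyncratic noise. In the latter case we also prove uniqueness under monotonicity alone.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}
This paper deals with weak solutions of the mean field game (MFG) master equation when the coefficients are monotone but need not be Lipschitz. Our aim is to simplify the proof of the well-posedness theorem of Meynard \cite{M}.

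The master equation goes back to the work of Lasry and Lions \cite{LL,Lions}. Global classical solutions were constructed in \cite{CDLL} under flat monotonicity and in \cite{GMMZ} under displacement monotonicity. For less regular data, Bertucci \cite{B1,B2} introduced monotone solutions, whose definition retains only what the uniqueness proof uses; see also \cite{CS}. Meynard adapted this notion to $L^2$-monotone coefficients. He proved existence by approximation with the Lipschitz solutions of \cite{BLL}. More recently, for Lipschitz data, Li, Liu, Mou and Wu \cite{LLMW} identified several kinds of weak solution, among them a version of monotone solutions, with the decoupling field of a forward backward stochastic differential equation (FBSDE).

The monotonicity method for FBSDEs is due to Hu and Peng \cite{HP}, and continuous coefficients were considered by Hu \cite{Hu}. The work closest to our treatment of the characteristics is \cite{M2}. There, for numerical purposes, mean field FBSDEs that are strongly monotone in the control or in the backward variable are written as monotone variational inequalities on a space of processes. Another Hilbert space formulation of coupled systems appears in \cite{Key}.

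\subsection{Setting and motivation}
Fix $T>0$ and $\sigma,\beta\ge0$. We study, on $(0,T)\times\R^d\times\cP(\R^d)$, the equation
\begin{equation}\label{ME}
\begin{gathered}
\partial_tW+F(x,m,W)\cdot\nabla_xW+\int F(y,m,W(t,y,m))\cdot D_mW\,m(dy)
-(\sigma+\beta)\Big(\Delta_xW+\int\dv_yD_mW\,dm\Big)\\
-2\beta\int\dv_xD_mW\,dm-\beta\iint\Tr D^2_{mm}W\,dm\,dm=G(x,m,W),\qquad W|_{t=0}=W_0.
\end{gathered}
\end{equation}
The unknown $W$ and the data $F,G,W_0$ take values in $\R^d$. The constants $\sigma$ and $\beta$ are the intensities of the idiosyncratic and common noises. In a MFG, $W$ is the spatial gradient of the value function, but we assume no gradient structure.

\subsection{Main contributions}
We reprove the existence and uniqueness theorem \cite[Theorem 3.23]{M}, together with its versions with common noise and with idiosyncratic noise \cite[Theorems 3.26 and 4.14]{M}. These are Theorems \ref{thm:main}, \ref{thm:common} and \ref{thm:idio} below. The notions of solution are those of \cite{M}. Our hypotheses are weaker: we need neither the one-sided H\"older condition on $F$ nor uniform continuity in the measure.

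The existence proof in \cite{M} mollifies the coefficients and then applies a Yosida regularization adapted to the Wasserstein space. It develops a local theory of Lipschitz solutions, proves four a priori estimates, and checks that they survive the regularizations up to small errors. It then passes to the limit twice, using compactness and a stability theorem for monotone solutions.

We solve the characteristics with the original coefficients instead. The main observation is that the computation behind \cite[Lemma 3.17]{M} applies to \emph{arbitrary} processes, provided one keeps the residual of the equation. The resulting estimate, Lemma \ref{lem:key}, gives growth, uniqueness and continuous dependence. With the Minty--Browder theorem it also gives existence. A single Euler step then shows that the decoupling field is a monotone solution.

For uniqueness we keep the doubling argument of \cite{B1,M}. With idiosyncratic noise, we compute the cross term that it produces from the product structure of entropic optimal couplings. This removes the assumption in \cite[Theorem 4.13]{M} that one solution is a limit of Lipschitz solutions, and so answers the question in \cite[Section 5]{M}.

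\subsection{Organization of the paper}
Section \ref{sec:unique} recalls the definition without noise and proves uniqueness. Section \ref{sec:exist} constructs the solution for all $\sigma,\beta$, completes the proof of the main theorem, and then treats common noise. Section \ref{sec:idio} treats idiosyncratic noise.

\subsection{Notation}
\begin{enumerate}
\item[-] $\cP(\R^d)$ carries the Wasserstein distance $\mathcal W_2$. We write $\cL(X)$ for the law of $X$, and set $E_k(\mu)=\int|x|^kd\mu$ and $E_k(X)=\E|X|^k$.
\item[-] $\cH=L^2(\Omega,\R^d)$, where $\Omega$ is an atomless probability space. The inner product and norm of any $L^2$ space are written $\ip\cdot\cdot$ and $\|\cdot\|$.
\item[-] A function $f(x,\mu,u)$ has linear growth if $|f|\le C(1+|x|+\sqrt{E_2(\mu)}+|u|)$. Its lift is $\tilde f(X,U)=f(X,\cL(X),U)$. The same conventions apply to functions of $(x,\mu)$ or $(t,x,\mu)$.
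\item[-] A \emph{field} is a continuous $W:[0,T]\times\R^d\times\cP(\R^d)\to\R^d$ with linear growth and $W|_{t=0}=W_0$. We set $F_W(t,x,\mu)=F(x,\mu,W(t,x,\mu))$ and define $G_W$ in the same way.
\end{enumerate}

\subsection{Preliminaries}
We use three standard facts. In the first two, $f$ is continuous with linear growth.
\begin{enumerate}
\item[(P1)] On a finite measure space, suppose that $X_k\to X$, $U_k\to U$ and $\mathcal W_2(m_k,m)\to0$ in $L^2$, with $E_2(m)$ integrable. Then $f(X_k,m_k,U_k)\to f(X,m,U)$ in $L^2$, by Vitali's theorem.
\item[(P2)] Expressions such as $\ip{\tilde f(X,U)}{Y}$ are continuous functions of the joint law of their arguments. In particular, inequalities between them that hold on $\cH$ hold over every probability space. A set of laws with bounded $k$-th moment, $k>2$, is relatively compact in $\cP$.
\item[(P3)] (Minty--Browder \cite{Minty}, \cite[Theorem 5.16]{Brezis}.) A continuous map $\Psi$ of a real Hilbert space into itself is onto if $\ip{\Psi z-\Psi z'}{z-z'}\ge c\|z-z'\|^2$ for some $c>0$ and all $z,z'$.
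\end{enumerate}

\section{Monotone solutions in the Hilbertian setting}\label{sec:unique}

The next two hypotheses are in force throughout the paper. For $X,X',U,U'\in\cH$ we write $\delta X=X-X'$, $\delta F=\tilde F(X,U)-\tilde F(X',U')$, and so on, and we put
\[M=\ip{\delta G}{\delta X}+\ip{\delta F}{\delta U}.\]

\begin{hyp}\label{H1}
For all $X,X',U,U'\in\cH$ we have $\ip{\delta W_0}{\delta X}\ge0$ and $M\ge0$.
\end{hyp}
\begin{hyp}\label{H2}
$F$, $G$ and $W_0$ are continuous and have linear growth.
\end{hyp}

In this section $\sigma=\beta=0$. The test functions are
\[\psi(t,X)=\varphi(t)+\ip hX-\alpha e^{\lambda t}E_4(X),\qquad \varphi\in C^1([0,T)),\quad h\in\cH,\quad\alpha,\lambda>0.\]
For $X,f\in L^4$, the derivative of $\psi$ at $X$ in the direction $f$ is written $\ip{\nabla_X\psi}f$.

\begin{definition}[{\cite[Definition 2.9]{M}}]\label{def:0}
A field $W$ is a monotone solution if the following holds for all $Y,V\in\cH$ and every test function $\psi$. Let $Z(t,X)=\ip{\tW(t,X)-V}{X-Y}$. At every minimum point $(t,X)\in(0,T)\times L^4$ of $Z-\psi$,
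\begin{equation}\label{eq:def}
\partial_t\psi+\ip{\nabla_X\psi}{\tilde F_W}\ge\ip{\tilde F_W}{\tW-V}+\ip{\tilde G_W}{X-Y}.
\end{equation}
\end{definition}

The next proof follows \cite[Theorem 2.10]{M}, with (P2) in place of Stegall's variational principle.

\begin{thm}\label{thm:unique}
There is at most one monotone solution, and its lift is monotone on $\cH$.
\end{thm}
\begin{proof}
Let $W^1,W^2$ be monotone solutions. It suffices to show that
\begin{equation}\label{eq:cross}
\ip{\tW^1(t,X)-\tW^2(t,Y)}{X-Y}\ge0\qquad\text{for }t<T\text{ and }X,Y\in L^4.
\end{equation}
Indeed, taking $X=Y+rH$ and letting $r\to0^\pm$ gives $\tW^1=\tW^2$. Hence $W^1(t,\cdot,\mu)=W^2(t,\cdot,\mu)$ when $\mu$ has full support, and then for all $\mu$ by density.

Suppose that the left side of \eqref{eq:cross} takes a value $-2c<0$. For $t,s\in[0,T)$ set
\begin{gather*}
\Phi=\ip{\tW^1(t,X)-\tW^2(s,Y)}{X-Y}+\chi+\tau,\\
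\chi=ae^{\lambda(t+s)}\big(1+E_4(X)+E_4(Y)\big),\qquad\tau=\frac a{T-t}+\frac a{T-s}+\frac{(t-s)^2}{2\eps}.
\end{gather*}
Write $F^1=\tilde F_{W^1}(t,X)$, $F^2=\tilde F_{W^2}(s,Y)$, and likewise $G^1,G^2$. By linear growth,
$|\ip{\nabla_X\chi}{F^1}|+|\ip{\nabla_Y\chi}{F^2}|\le C\chi$ with $C$ independent of $a$ and $\lambda$. Fix $\lambda\ge C$, and then $a>0$ so small that $\inf\Phi\le-c$ for all $\eps>0$.

The first term of $\Phi$ has quadratic growth. So on $\{\Phi\le0\}$, uniformly in $\eps$, the fourth moments are bounded, $t$ and $s$ stay away from $T$, and $|t-s|=O(\sqrt\eps)$. By (P2) and the lower semicontinuity of $E_4$, the infimum is attained. For small $\eps$ the minimizer has $t,s>0$. Otherwise, along a sequence $\eps\to0$, both times would tend to $0$ and $\cL(X,Y)$ would converge, and $\Phi\le-c$ would contradict the monotonicity of $\tW_0$.

At the minimizer, apply \eqref{eq:def} to $W^1$ with $V=\tW^2(s,Y)$ and $\psi=-\chi-\tau$. Apply it symmetrically to $W^2$ and add. By Hypothesis \ref{H1},
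\[-2\lambda\chi+C\chi-\frac{2a}{T^2}\ge\ip{F^1-F^2}{\tW^1-\tW^2}+\ip{G^1-G^2}{X-Y}\ge0,\]
which is impossible.
\end{proof}

\section{Construction of monotone solutions}\label{sec:exist}

In this section we also assume the following.

\begin{hyp}\label{H3}
There is $K>0$ such that, for all $X,X',U,U'\in\cH$,
\[\|\delta W_0\|^2\le K\ip{\delta W_0}{\delta X},\qquad\|\delta X\|^2\le K\big(M+\|\delta U\|^2\big),\qquad\ip{\delta G}{\delta U}\le K\big(\|\delta X\|^2+\|\delta U\|^2\big).\]
\end{hyp}

The first two inequalities, together with $M\ge0$, are the weak-strong monotonicity of \cite[Hypothesis 5]{M}. The third is the first of the three conditions in \cite[Hypothesis 6]{M}.

\begin{lemma}\label{lem:point}
For fixed $\mu\in\cP(\R^d)$, the maps $F(\cdot,\mu,\cdot)$, $G(\cdot,\mu,\cdot)$ and $W_0(\cdot,\mu)$ satisfy the inequalities of Hypotheses \ref{H1} and \ref{H3} with $\R^d$ in place of $\cH$.
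\end{lemma}
\begin{proof}
Take $\xi\in\cH$ with law $\mu$. Let $(X,X',U,U')$ equal $(x,x',u,u')$ on an event of probability $\eps$, and $(\xi,\xi,0,0)$ on its complement. The complement contributes only to $\|\delta W_0\|^2$, and that contribution can be discarded. Divide by $\eps$ and let $\eps\to0$, noting that $\cL(X)$ and $\cL(X')$ tend to $\mu$.
\end{proof}

\subsection{The characteristics as an equation in a Hilbert space}
Let $\sigma,\beta\ge0$. We work on the product $\bar\Omega$ of an arbitrary probability space, which carries a square integrable initial condition $\xi$, and two Wiener spaces, which carry $d$-dimensional Brownian motions $B$ and $B^0$. Let $\cF_s$ be generated by the first factor and by $(B,B^0)$ up to time $s$, and put $\cB_s=\sqrt{2\sigma}B_s+\sqrt{2\beta}B^0_s$. When $\sigma=\beta=0$, the Wiener spaces and all conditionings can be omitted.

For a horizon $t\in[0,T]$, consider the system
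\begin{equation}\label{FB}
\left\{\begin{aligned}
X_s&=\xi-\int_0^sF(X_r,m_r,U_r)\,dr+\cB_s,\\
U_s&=\E\Big[W_0(X_t,m_t)+\int_s^tG(X_r,m_r,U_r)\,dr\,\Big|\,\cF_s\Big],
\end{aligned}\right.\qquad0\le s\le t.
\end{equation}
We treat two versions of it together.
\begin{enumerate}
\item[-] In the \emph{mean field} system, $m_s=\cL(X_s|B^0)$. We put $R=1$.
\item[-] In the \emph{frozen} system, $m$ is a given progressively measurable $\cP(\R^d)$-valued functional of $B^0$, continuous in quadratic mean. We put $R=1+\sup_s\E[E_2(m_s)]^{1/2}$, assumed finite.
\end{enumerate}

Let $\mathbb L$ be the space of progressively measurable processes in $L^2([0,t]\times\bar\Omega,\R^d)$. On the Hilbert space $\mathbb H_t=\mathbb L\times\mathbb L\times L^2(\bar\Omega,\R^d)$ define
\begin{align*}
N(X,U,\zeta)&=\big(G(X,m,U),\ F(X,m,U),\ W_0(\zeta,m_t)\big),\\
S(g,f,w)&=\Big(-\int_0^\cdot f_r\,dr,\ \ \E\Big[w+\int_\cdot^tg_r\,dr\,\Big|\,\cF_\cdot\Big],\ \ -\int_0^tf_r\,dr\Big).
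\end{align*}
In the mean field case, $m_t$ in the last entry of $N$ stands for $\cL(\zeta|B^0)$. With $z=(X,U,X_t)$, system \eqref{FB} is equivalent to
\[Az=z^0,\qquad\text{where }A=I-SN\text{ and }z^0=(\xi+\cB,\ 0,\ \xi+\cB_t).\]

The linear operator $S$ is bounded. It is skew-symmetric because $f$ is adapted, so that by Fubini's theorem
\[\ip{S(g,f,w)}{(g,f,w)}=-\iint_{r<s}\ip{f_r}{g_s}+\Big(\int_0^t\ip{f_s}w+\iint_{s<r}\ip{f_s}{g_r}\Big)-\int_0^t\ip{f_r}w=0.\]
The map $N$ is continuous by (P1), and $\|Nz\|\le C(R+\|z\|)$. Its entries satisfy the inequalities of Hypotheses \ref{H1} and \ref{H3} in $L^2(\bar\Omega)$, at almost every time. In the mean field case this follows by fixing $B^0$ and integrating, and in the frozen case from Lemma \ref{lem:point}. In particular, $N$ is monotone.

\subsection{One estimate and its consequences}
Here the constants $C$ depend only on $K$, $T$ and the growth of the data.

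\begin{lemma}\label{lem:key}
Let $z,z'\in\mathbb H_t$ be arbitrary. Write
\[z-z'=(\delta X,\delta U,\delta\zeta),\qquad n=Nz-Nz'=(g,f,w),\qquad e=Az-Az'=(e_1,e_2,e_3),\]
and let $P_s=\E[w+\int_s^tg_r\,dr\,|\,\cF_s]$. Then
\begin{equation}\label{eq:key}
\sup_{s\le t}\|P_s\|^2+\|\delta X\|^2+\|\delta U\|^2\le C\big(\ip ne+\|n\|\|e_2\|+\|e_2\|^2\big).
\end{equation}
In particular, the left side is at most $C\|e\|(\|n\|+\|e\|)$.
\end{lemma}
\begin{proof}
Since $z-z'=Sn+e$, we have $\delta U=P+e_2$, and skew-symmetry gives
\[\ip ne=\ip n{z-z'}=\int_0^tM_s\,ds+\ip w{\delta\zeta},\qquad M_s=\ip{g_s}{\delta X_s}+\ip{f_s}{\delta U_s}.\]
Both $M_s$ and $\ip w{\delta\zeta}$ are nonnegative. Hypothesis \ref{H3} therefore gives, for every $s$,
\begin{equation}\label{eq:three}
\|w\|^2\le K\ip ne,\qquad\max\Big(\int_s^t\|\delta X_r\|^2dr,\ \int_s^t\ip{g_r}{\delta U_r}dr\Big)\le C\ip ne+C\int_s^t\|\delta U_r\|^2dr.
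\end{equation}
By Jensen's inequality, and because $g$ is adapted,
\[\|P_s\|^2\le\Big\|w+\int_s^tg\Big\|^2=\|w\|^2+2\int_s^t\Big\langle g_r,\,w+\int_r^tg\Big\rangle dr=\|w\|^2+2\int_s^t\ip{g_r}{P_r}dr.\]
Let $\Theta$ be the bracket in \eqref{eq:key}. Inserting $P=\delta U-e_2$ and using \eqref{eq:three}, we get $\|P_s\|^2\le C\Theta+C\int_s^t\|P_r\|^2dr$. Gronwall's lemma bounds $P$, hence $\delta U$, and then \eqref{eq:three} bounds $\delta X$.
\end{proof}

The equation $Az=z^0$ is of Hammerstein type. The perturbation of its linear part used below is a classical device for such equations; see \cite{BB} for the general theory.

\begin{prop}\label{prop:bij}
The map $A$ is a bijection of $\mathbb H_t$, and $\|z\|\le C(R+\|Az\|)$. Consequently \eqref{FB} has a unique solution, and
\begin{equation}\label{eq:growth}
\sup_{s\le t}\big(\|X_s\|+\|U_s\|\big)\le C(R+\|\xi\|).
\end{equation}
\end{prop}
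\begin{proof}
For any $z=(X,U,\zeta)$ we have
\begin{equation}\label{eq:zeta}
\zeta=(Az)_3-\int_0^tF(X_s,m_s,U_s)\,ds.
\end{equation}
Put $\rho=R+\|Az\|$. Then $\|z\|\le C(\rho+\|X\|+\|U\|)$, and Lemma \ref{lem:key} with $z'=0$ gives $\|z\|^2\le C\rho(\rho+\|z\|)$. Hence $\|z\|\le C\rho$.

By Lemma \ref{lem:key} and \eqref{eq:zeta}, $A$ is injective. Its range is closed. Indeed, if $Az_k$ converges, then $z_k$ and $Nz_k$ are bounded, $(X_k,U_k)$ is Cauchy by Lemma \ref{lem:key}, and $\zeta_k$ converges by \eqref{eq:zeta}.

It remains to show that the range is dense. Fix $y\in\mathbb H_t$ and $\eps>0$. Since $\ip{(\eps-S)n}n=\eps\|n\|^2$, the bounded operator $\eps-S$ has a bounded, strongly monotone inverse. By (P3), the map $z\mapsto(\eps-S)^{-1}(z-y)+Nz$ has a zero $z_\eps$. This means that
\[Az_\eps=y-\eps Nz_\eps.\]
Thus $\|z_\eps\|\le C(R+\|y\|+\eps\|z_\eps\|)$ for $\eps\le1$. So $z_\eps$ stays bounded as $\eps\to0$, and $Az_\eps\to y$.

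Finally, \eqref{eq:growth} follows by inserting the bound on $\|Nz\|$ into \eqref{FB}.
\end{proof}

In the next statement, solutions and flows are extended as constants after their horizon.

\begin{lemma}\label{lem:dep}
The following hold for both versions of \eqref{FB}.
\begin{enumerate}
\item[(i)] Solutions of the same system started from $\xi$ and $\xi'$ satisfy $\|U_0-U'_0\|\le C\|\xi-\xi'\|$.
\item[(ii)] Let $t_k\to t$, and let $\xi_k\to\xi$ in $L^2$. In the frozen case, assume also that $\sup_s\E[\mathcal W_2(m^k_s,m_s)^2]\to0$. Then the solutions satisfy $\|U^k_0-U_0\|\to0$ and $\sup_s\|X^k_s-X_s\|\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Here $e=(\xi-\xi',0,\xi-\xi')$ and $P=U-U'$. So \eqref{eq:key} gives $\|P_0\|^2\le C\ip ne=C\ip{P_0}{\xi-\xi'}$.

(ii) Let $z_k$ solve the $k$-th problem $A_kz_k=z^0_k$. Let $z'_k$ be the limit solution $z=(X,U,X_t)$, regarded as an element of $\mathbb H_{t_k}$. By (P1), $N_kz'_k\to Nz$, where the first two entries are extended by zero to $[0,T]$. Since $z$ solves \eqref{FB} and $t_k\to t$, it follows that $\|A_kz'_k-z^0_k\|\to0$. Moreover $z_k$ and $z'_k$ are bounded.

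Lemma \ref{lem:key} now shows that $(X^k-X,U^k-U)$ tends to $0$ in $L^2([0,t_k]\times\bar\Omega)$, and that $P_0=U^k_0-U_0+o(1)$ tends to $0$. The uniform convergence of $X^k$ follows from (P1) and the forward equation.
\end{proof}

\subsection{The decoupling field and the main theorem}
We follow the usual two-step definition of the decoupling field, as in \cite{CCD}. Let $m^{t,\mu}$ be the flow of the mean field system with horizon $t$ and $\cL(\xi)=\mu$. This functional of $B^0$ depends only on $(t,\mu)$. Indeed, by uniqueness, the solution is obtained by solving with first factor $(\R^d,\mu)$ and the identity as initial condition, and then composing with $\xi$.

Next solve the frozen system with flow $m^{t,\mu}$, with $\xi=x$, and with a one-point first factor. Then $U_0$ is deterministic, and we define
\[W(t,x,\mu)=U_0.\]
From now on, lifts on $\bar\Omega$ are taken conditionally on $B^0$.

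\begin{prop}\label{prop:field}
$W$ is a field, and $W(t,\cdot,\mu)$ and $\tW(t,\cdot)$ are Lipschitz, uniformly in $t$ and $\mu$. If $(X_r)$ is the mean field solution with horizon $t$ started from $X\in\cH$, then for all $f,g\in\cH$ and $s\le t$,
\begin{multline}\label{eq:step}
\big\|\tW(t,X)-\E[\tW(t-s,X-sf+\cB_s)\,|\,\cF_0]-sg\big\|\\
\le C\int_0^s\big(\|\tilde F_W(t-r,X_r)-f\|+\|\tilde G_W(t-r,X_r)-g\|\big)dr.
\end{multline}
The right side is $o(s)$ when $f=\tilde F_W(t,X)$ and $g=\tilde G_W(t,X)$.
\end{prop}
\begin{proof}
Clearly $W|_{t=0}=W_0$. Applying \eqref{eq:growth} first to the mean field system and then to the frozen one gives linear growth. Applying Lemma \ref{lem:dep}(ii) in the same order gives continuity, since a convergent sequence in $\cP(\R^d)$ can be realized by a convergent sequence in $\cH$. Lemma \ref{lem:dep}(i) gives the Lipschitz bound in $x$.

We claim that, for each $s\le t$, the mean field solution satisfies
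\begin{equation}\label{eq:flow}
U_s=W(t-s,X_s,m_s)\quad\text{a.s.}
\end{equation}
Split each Brownian path into its past up to $s$ and its later increments. Conditioning on $\cF_{s+r}$ integrates out only increments, so it commutes with fixing the past. By Fubini's theorem, for almost every past of $B^0$, the pair $(X_{s+\cdot},U_{s+\cdot})$ solves the mean field system with horizon $t-s$ and initial law $m_s$. Here the past of $B$ is counted in the first factor. Hence $m_{s+\cdot}$ is $m^{t-s,m_s}$ evaluated at the increments of $B^0$. Now fix this enlarged first factor as well. The same pair then solves the frozen system that defines $W(t-s,X_s,m_s)$, and \eqref{eq:flow} follows by uniqueness.

At $s=0$, \eqref{eq:flow} and Lemma \ref{lem:dep}(i) show that $\tW(t,\cdot)$ is Lipschitz. By \eqref{FB} and \eqref{eq:flow},
\[\tW(t,X)=\E\Big[\tW(t-s,X_s)+\int_0^s\tilde G_W(t-r,X_r)\,dr\,\Big|\,\cF_0\Big],\qquad X_s=X-\int_0^s\tilde F_W(t-r,X_r)\,dr+\cB_s.\]
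The Lipschitz bound now gives \eqref{eq:step}. The last assertion follows from (P1).
\end{proof}

\begin{thm}\label{thm:main}
Let $\sigma=\beta=0$. Under Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, equation \eqref{ME} has a unique continuous monotone solution.
\end{thm}
\begin{proof}
By Theorem \ref{thm:unique}, we only have to check that $W$ satisfies Definition \ref{def:0}. Let $(t,X)\in(0,T)\times L^4$ minimize $Z-\psi$, and put $f=\tilde F_W(t,X)$ and $g=\tilde G_W(t,X)$. Then $f\in L^4$ by linear growth, and \eqref{eq:step} reads $\tW(t-s,X-sf)=\tW(t,X)-sg+o(s)$. Therefore
\begin{align*}
0&\le(Z-\psi)(t-s,X-sf)-(Z-\psi)(t,X)\\
&=s\big(\partial_t\psi+\ip{\nabla_X\psi}f-\ip f{\tW-V}-\ip g{X-Y}\big)+o(s),
\end{align*}
which gives \eqref{eq:def}.
\end{proof}

\begin{remark}
As in \cite[Remark 3.24]{M}, Theorem \ref{thm:main} needs the last inequality of Hypothesis \ref{H3} only on bounded subsets of $\cH$. Lemma \ref{lem:point} then holds with a constant depending on $E_2(\mu)$. For $z'=0$, linear growth supplies that inequality up to an additive term $CR^2$, which is enough for $\|z\|\le C\rho$. Every other use of Lemma \ref{lem:key} concerns solutions of \eqref{FB}, or the $z_\eps$ with $y=z^0$. Their equations bound $\|X_s\|+\|U_s\|$ uniformly in $s$ and small $\eps$. The Lipschitz bounds then hold on bounded sets, which suffices.
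\end{remark}

\subsection{Common noise}
Let $\sigma=0$ and $\beta>0$. In \cite{M}, common noise is encoded by a translation variable $\theta\in\R^d$. We restate the definition, with the standard normalization of second order subjets.

\begin{definition}[{\cite[Definitions 2.14, 2.15 and 2.20]{M}}]\label{def:common}
A field $W$ is a monotone solution if the following holds for all $Y,V,\psi$ and $\theta$. Let $Z(t,X,\theta)=\ip{\tW(t,X+\theta)-V}{X-Y}$. Suppose that $(t,X)\in(0,T)\times L^4$ minimizes $Z(\cdot,\cdot,\theta)-\psi$, and that for a vector $p$ and a matrix $Q$,
\[Z(t,X,\theta+y)\ge Z(t,X,\theta)+p\cdot y+\tfrac12\,y\cdot Qy+o(|y|^2).\]
Then \eqref{eq:def} holds with $-\beta\Tr Q$ added to its left side and with the lifts evaluated at $(t,X+\theta)$.
\end{definition}

This definition tests $(t,X)$ and $\theta$ separately, so we must separate transport from diffusion in \eqref{eq:step}. Let $H_s=e^{s\beta\Delta_\theta}$ be the heat semigroup.

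\begin{lemma}\label{lem:split}
Let $t\in(0,T]$ and $E_4(X)\le\Lambda$. Put $f=\tilde F_W(t,X)$, $g=\tilde G_W(t,X)$ and
\[v(r,\theta)=\tW(t-r,X-rf+\theta)+rg.\]
For each $\eta>0$ there is $C_\eta$, depending on $\Lambda$ but not on $(t,X)$, such that
\begin{equation}\label{eq:caloric}
\|v(r,\theta)-H_sv(r+s,\theta)\|\le s\big(\eta+C_\eta(\sqrt{r+s}+|\theta|)\big)\qquad\text{for }r+s\le t.
\end{equation}
Moreover, as $s\to0$,
\begin{equation}\label{eq:split}
\big[v(s,0)-v(0,0)\big]+\big[H_sv(0,0)-v(0,0)\big]=o(s).
\end{equation}
\end{lemma}
\begin{proof}
By (P2), $\tilde F_W$ and $\tilde G_W$ are continuous at $(t,X)$, uniformly over $E_4(X)\le\Lambda$. Together with linear growth, this gives, for all $(t',X')$,
\[\|\tilde F_W(t',X')-f\|+\|\tilde G_W(t',X')-g\|\le\eta+C_\eta\big(|t'-t|+\|X'-X\|\big).\]
Up to time $s$, the characteristic started from $X-rf+\theta$ stays within $C(\sqrt{r+s}+|\theta|)$ of $X$ in $L^2$. So \eqref{eq:step}, applied at $(t-r,X-rf+\theta)$ with the present $f$ and $g$, gives \eqref{eq:caloric}.

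Put $v_k=v(ks,\cdot)$ and $D=H_s-I$, and define $r_k$ by $v_k=H_sv_{k+1}+sr_k$. The left side of \eqref{eq:split} is the value at $\theta=0$ of
\[v_1+(D-I)v_0=D^2v_1+s(D-I)r_0=D^2H_{ns}v_{n+1}+s\sum_{k=1}^nD^2H_{(k-1)s}r_k+s(D-I)r_0.\]
The operator $D^2H_{(k-1)s}$ is convolution with a signed measure $\gamma_k$ that satisfies
\[\int\big(1+|\theta|/\sqrt{ks}\big)\,d|\gamma_k|\le Ck^{-2}.\]
This is clear for $k=1$. For $k\ge2$, $\gamma_k$ is a second difference in time of the heat kernel $h_r$, and $\int(1+|\theta|/\sqrt r)|\partial_r^2h_r|\,d\theta=Cr^{-2}$ by scaling.

Since $v$ has linear growth and \eqref{eq:caloric} bounds $r_k$, the left side of \eqref{eq:split} has norm at most $Cn^{-2}+Cs(\eta+C_\eta\sqrt{ns})$. Take $n=\lfloor s^{-3/4}\rfloor$, let $s\to0$, and then let $\eta\to0$.
\end{proof}

\begin{thm}\label{thm:common}
Let $\sigma=0$ and $\beta>0$. Under Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, equation \eqref{ME} has a unique continuous monotone solution.
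\end{thm}
\begin{proof}
\emph{Step 1: existence.} In the situation of Definition \ref{def:common}, apply \eqref{eq:split} at $(t,X+\theta)$ and pair it with $X-Y$. This gives
\[\big[Z(t-s,X-sf,\theta)-Z(t,X,\theta)\big]+(H_s-I)Z(t,X,\theta)=-s\ip f{\tW-V}-s\ip g{X-Y}+o(s).\]
By minimality, the first term on the left is at least $-s(\partial_t\psi+\ip{\nabla_X\psi}f)+o(s)$. The second is at least $s\beta\Tr Q+o(s)$, since $Z$ has linear growth in $\theta$. So $W$ is a monotone solution.

\emph{Step 2: uniqueness.} Let $W^1$ be a monotone solution, and suppose that \eqref{eq:cross} fails for the pair $(W^1,W)$. Let $\rho_\eps$ be a smooth probability density supported in $\{|y|\le\eps\}\subset\R^d$, and set
\[\tW^2(s,Y)=\int\tW(s,Y+y)\rho_\eps(y)\,dy,\qquad\text{so that }\|\tW^2-\tW\|\le C\eps.\]
Define $\Phi$ as in Theorem \ref{thm:unique}, with the lifts evaluated at $X+\theta$ and $Y+\theta$, and with $|\theta|^4$ added inside the bracket in $\chi$. Fix $\lambda$ large and then $a$ small. As before, for small $\eps$ there is a minimizer $(t,s,X,Y,\theta)$ with $t,s>0$, and $\theta$, $E_4(X)$, $E_4(Y)$ are bounded independently of $\eps$.

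The map $\theta\mapsto\tW^2(s,Y+\theta)$ is smooth. Let $L$ be its Laplacian at the minimizer. Definition \ref{def:common} applies to $W^1$ with $Q=D^2_\theta(\ip{\tW^2}{X-Y}-\chi)$ and gives
\[-\partial_t(\chi+\tau)-\ip{\nabla_X\chi}{F^1}+\beta\Delta_\theta\chi-\beta\ip L{X-Y}\ge\ip{F^1}{\tW^1-\tW^2}+\ip{G^1}{X-Y}.\]
Now take \eqref{eq:caloric} at the point $(s,Y+\theta)$, with $r=0$ and step $h$, and integrate it against $\rho_\eps$. We have $(H_h\rho_\eps-\rho_\eps)/h\to\beta\Delta\rho_\eps$ in $L^1((1+|y|)dy)$. Hence, with $f,g$ the values of $\tilde F_W,\tilde G_W$ at $(s,Y+\theta)$,
\[\|\tW^2(s-h,Y+\theta-hf)-\tW^2(s,Y+\theta)+h(g+\beta L)\|\le h(\eta+C_\eta\eps)+o(h).\]
Replacing $(s,Y)$ by $(s-h,Y-hf)$ cannot decrease $\Phi$, so
\[-\partial_s(\chi+\tau)-\ip{\nabla_Y\chi}f+\beta\ip L{X-Y}\ge-\ip f{\tW^1-\tW^2}-\ip g{X-Y}-C(\eta+C_\eta\eps).\]
Add this to the inequality for $W^1$. The terms in $L$ cancel, and $\beta\Delta_\theta\chi\le C\chi$ is absorbed by the choice of $\lambda$. Replacing $\tW^2$ by $\tW$ on the right costs $O(\eps)$, and Hypothesis \ref{H1} then gives $2a/T^2\le C(\eta+C_\eta\eps+\eps)$. Letting $\eps\to0$ and then $\eta\to0$ yields a contradiction.
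\end{proof}

\section{The equation with idiosyncratic noise}\label{sec:idio}

\subsection{Entropy and the notion of solution}
Let $\sigma>0$ and $\beta=0$. For $m\in\cP(\R^{2d})$ we denote the two marginals by $\mu$ and $\nu$. The entropy is $\Ent(m)=\int m\log m$, with the value $+\infty$ if $m$ has no density.

We say that a density $m$ has \emph{$x$-score} $p$ if $\nabla_xm=pm$ in distributions and $p\in L^2(m)$. We then put $\mathcal I_x(m)=\int|p|^2dm$, and otherwise $\mathcal I_x(m)=+\infty$. The $y$-score is defined in the same way. Integration by parts gives
\begin{equation}\label{eq:ibp}
\int b(x)\cdot p\,dm=-\int\dv b\,d\mu\quad\text{for Lipschitz }b,\qquad\int b(y)\cdot p\,dm=0\quad\text{for }b\in L^2(\nu).
\end{equation}
We use the following classical facts.
\begin{enumerate}
\item[(E1)] $\Ent$ is lower semicontinuous on $\cP$, and $\Ent\ge-\pi E_2$ by comparison with the density $e^{-\pi|\cdot|^2}$.
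\item[(E2)] (De Bruijn's identity; see \cite[Chapters 10 and 11]{AGS}.) If $\rho\in\cP(\R^d)$ has finite entropy, then $\Ent(\rho)-\Ent(e^{s\Delta}\rho)=\int_0^s\mathcal I(e^{r\Delta}\rho)\,dr$. The Fisher information $\mathcal I$ is lower semicontinuous on $\cP(\R^d)$.
\item[(E3)] (\cite{Cs,RT}; see \cite[Section 1]{NW}.) Let $c\ge0$ be continuous and $\mu\otimes\nu$-integrable, and let $\kappa>0$. The coupling $m$ of $\mu$ and $\nu$ that minimizes $\int c\,dm+\kappa\int\log\frac{dm}{d(\mu\otimes\nu)}\,dm$ has the form $e^{(a_1(x)+a_2(y)-c(x,y))/\kappa}\mu\otimes\nu$, with $a_1,a_2$ real and measurable.
\end{enumerate}

The test functions are now
\[\phi(t,x,y)=\varphi(t)+h(x,y)-\alpha e^{\lambda t}(|x|^3+|y|^3),\qquad\varphi\in C^1([0,T)),\quad h\in C^2_b(\R^{2d}),\quad\alpha,\lambda>0.\]

\begin{definition}[{\cite[Definition 4.5]{M}}]\label{def:idio}
A field $W$ is a monotone solution if the following holds for every continuous $V(y,\nu)$ with linear growth, every test function $\phi$ and every $\kappa>0$. Let
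\[Z(t,m)=\int\big(W(t,x,\mu)-V(y,\nu)\big)\cdot(x-y)\,dm.\]
At every minimum point $(t,m)$ of $Z-\int\phi\,dm+\kappa\Ent(m)$ with $0<t<T$, the measure $m$ has an $x$-score $p$, and
\begin{multline}\label{eq:defidio}
\int\big[\partial_t\phi+F_W\cdot(\nabla_x\phi-\kappa p)-\sigma\Delta_x\phi-2\sigma W\cdot p-\sigma\kappa|p|^2\big]dm\\
\ge\int\big[F_W\cdot(W-V)+G_W\cdot(x-y)\big]dm.
\end{multline}
\end{definition}

\subsection{Uniqueness}
\begin{lemma}\label{lem:scores}
Let $w_1,w_2:\R^d\to\R^d$ be continuous with linear growth, and let $\kappa>0$. Suppose that $m\in\cP(\R^{2d})$ has finite entropy and minimizes
\[\int(w_1(x)-w_2(y))\cdot(x-y)\,dm+\kappa\Ent(m)\]
among measures with the same marginals. If $m$ has an $x$-score $p$ and a $y$-score $q$, then
\[\kappa\int p\cdot q\,dm=\int\big(w_1(x)\cdot p+w_2(y)\cdot q\big)dm.\]
\end{lemma}
\begin{proof}
With the marginals fixed, $\Ent$ differs from the relative entropy in (E3) by a finite constant. We may also add $C(1+|x|^2+|y|^2)$ to the cost to make it nonnegative. So, for some measurable $A_1,A_2\ge0$,
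\begin{equation}\label{eq:product}
m(x,y)=A_1(x)A_2(y)\,e^{(w_1(x)\cdot y+x\cdot w_2(y))/\kappa}.
\end{equation}
This form is preserved when all coordinates except one pair $(x_i,y_i)$ are fixed. By Fubini's theorem, we may therefore assume that $d=1$.

For almost every $y$, the function $m(\cdot,y)$ has an absolutely continuous version. Using one such $y$ with $A_2(y)>0$, we may take $A_1$ continuous. Formula \eqref{eq:product} then gives that version for almost every $y$. Consequently $\mu(x)=\int m(x,y)\,dy$ is absolutely continuous, $\mu'=\int pm\,dy$, and $\mu$ vanishes outside the open set $O=\{A_1>0\}$.

Taking the quotient of \eqref{eq:product} at two such values of $y$ shows that $w_1$, and hence $A_1$, is locally absolutely continuous on $O$. Thus $\kappa p-w_2(y)=\kappa A_1'(x)/A_1(x)+w_1'(x)y$ holds $m$-almost everywhere. The right side is affine in $y$, and $qm=\partial_ym$. Integrating by parts in $y$,
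\[\int(\kappa p-w_2)\,q\,m\,dy=-w_1'(x)\mu(x)\qquad\text{for a.e. }x\in O.\]
In particular $w_1'\mu\in L^1(O)$. The function $w_1\mu$ is continuous and integrable, vanishes outside $O$, and has an integrable derivative on $O$. So it tends to zero at both ends of each component of $O$, and
\[\int(\kappa p-w_2)\,q\,dm=-\int_Ow_1'\mu\,dx=\int_Ow_1\mu'\,dx=\int w_1p\,dm.\qedhere\]
\end{proof}

\begin{thm}\label{thm:uniqueidio}
Under Hypotheses \ref{H1} and \ref{H2} alone, there is at most one monotone solution in the sense of Definition \ref{def:idio}, and its lift is monotone on $\cH$.
\end{thm}
\begin{proof}
Suppose that \eqref{eq:cross} fails for two solutions $W^1,W^2$. By density, it fails for a pair $(X,Y)$ whose law has a bounded, compactly supported density. With $\tau$ as in Theorem \ref{thm:unique}, set
\begin{gather*}
\Phi(t,s,m)=\int\big(W^1(t,x,\mu)-W^2(s,y,\nu)\big)\cdot(x-y)\,dm+\chi+\tau+\kappa\Ent(m),\\
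\chi=ae^{\lambda(t+s)}\big(1+E_3(\mu)+E_3(\nu)\big),\qquad\kappa=a/(4\pi).
\end{gather*}
By (E1), $\kappa\Ent$ is lower semicontinuous and at least $-\chi/2$. So the argument of Theorem \ref{thm:unique} applies: for any $\lambda$, if $a$ and then $\eps$ are small, there is a minimizer with $t,s>0$.

Apply Definition \ref{def:idio} to $W^1$, and to $W^2$ with $x$ and $y$ exchanged. The minimizer $m$ has scores $p$ and $q$. Adding the two inequalities and using Hypothesis \ref{H1}, we find
\[-2\lambda\chi+C\chi-\frac{2a}{T^2}\ge J:=\int\big[\sigma\kappa(|p|^2+|q|^2)+2\sigma(W^1\cdot p+W^2\cdot q)+\kappa(F^1\cdot p+F^2\cdot q)\big]dm,\]
where $F^1=F_{W^1}(t,x,\mu)$ and $F^2=F_{W^2}(s,y,\nu)$.

Since $m$ also minimizes $\Phi$ among measures with its own marginals, Lemma \ref{lem:scores} applies. By \eqref{eq:ibp}, $F^1\cdot q$ and $F^2\cdot p$ have integral zero. Hence
\[J=\kappa\int\big[\sigma|p+q|^2+(F^1+F^2)\cdot(p+q)\big]dm\ge-\frac\kappa{4\sigma}\int|F^1+F^2|^2dm\ge-C\chi.\]
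The constants $C$ depend only on $\sigma$, $d$ and the growth of $F,W^1,W^2$. For large $\lambda$ this is a contradiction.
\end{proof}

\subsection{Existence}
\begin{thm}\label{thm:idio}
Let $\sigma>0$ and $\beta=0$. Under Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, equation \eqref{ME} has a unique continuous monotone solution.
\end{thm}
\begin{proof}
By Theorem \ref{thm:uniqueidio}, we only have to check Definition \ref{def:idio} for the field $W$ of Proposition \ref{prop:field}. Let $(t,m)$ be a minimum point. Then $m$ has finite entropy and finite third moments. Take $X,Y\in\cH$ with joint law $m$, and write $f=\tilde F_W(t,X)$, $g=\tilde G_W(t,X)$ and $V=V(Y,\nu)$. For $b\in C^\infty_c(\R^d,\R^d)$ and small $s>0$, put
\[X'=X+\cB_s,\qquad X''=X'-sb(X'),\qquad m'=\cL(X',Y),\qquad m''=\cL(X'',Y).\]
We compare $(t-s,m'')$ with $(t,m)$. The second marginal is unchanged, and so is $V$.

\emph{Step 1: the test function and the entropy.} By Taylor's formula,
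\[\int\phi(t-s)\,dm''-\int\phi(t)\,dm=-s\int(\partial_t\phi+b\cdot\nabla_x\phi-\sigma\Delta_x\phi)\,dm+o(s).\]
By a change of variables,
\[\Ent(m'')-\Ent(m')=-\E\log\det(I-sDb(X'))=s\,\E\dv b(X)+o(s).\]
Applying (E2) to the conditional laws of $X$ given $Y$, and then Fatou's lemma, gives
\[\liminf_{s\to0}\frac{\Ent(m)-\Ent(m')}s\ge\sigma\,\mathcal I_x(m).\]

\emph{Step 2: the function $Z$.} The maps $w_s=W(t-s,\cdot,\cL(X''))$ are uniformly Lipschitz. Both $w_s(X'')$ and $w_s(X')$ tend to $\tW=\tW(t,X)$ in $L^2$. We have
\[Z(t-s,m'')-Z(t,m)=\ip{w_s(X'')-\tW}{X-Y}+\ip{w_s(X'')-V}{\cB_s-sb(X')}.\]
By \eqref{eq:step} and the Lipschitz bound on the lift, the first term is at most
\[-s\ip g{X-Y}+Cs\|b(X)-f\|+o(s),\]
with $C$ independent of $b$. Since $|w_s(X'')-w_s(X')|=O(s)$, Gaussian integration by parts shows that the second term equals
\[2\sigma s\,\E\dv w_s(X')-s\ip{\tW-V}{b(X)}+o(s).\]

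\emph{Step 3: conclusion.} The divergence of $w_s$ is bounded, so minimality and Steps 1 and 2 force $\mathcal I_x(m)<\infty$. Thus $m$ has an $x$-score $p$. By \eqref{eq:ibp}, applied for fixed $\cB_s$,
\[\E\dv w_s(X')=-\E[w_s(X')\cdot p(X,Y)]\longrightarrow-\int W\cdot p\,dm,\qquad\E\dv b(X)=-\int b\cdot p\,dm.\]
Dividing the minimality inequality by $s$ and letting $s\to0$ gives \eqref{eq:defidio} with $b$ in place of $F_W$, up to an error $C\|b(X)-f\|$. Finally, let $b\to F_W(t,\cdot,\mu)$ in $L^3(\mu)$. All terms converge, since $\nabla_x\phi\in L^{3/2}(m)$ and $p\in L^2(m)$.
\end{proof}

\section{Concluding remarks}
The construction of $W$ rests on the skew-symmetry of $S$ and on Lemma \ref{lem:key}. The noise intensities enter it only through the right side $z^0$. In particular, Proposition \ref{prop:field} holds when $\sigma$ and $\beta$ are both positive. That case is discussed in \cite{M} without a formal definition of solution, and we have not formulated one. We have also not revisited the variants in \cite[Section 3.5]{M}, which assume different monotonicity conditions.

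\begin{thebibliography}{99}
\bibitem{AGS} L. Ambrosio, N. Gigli and G. Savar\'e, \emph{Gradient flows in metric spaces and in the space of probability measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{B1} C. Bertucci, Monotone solutions for mean field games master equations: finite state space and optimal stopping, \emph{J. \'Ec. polytech. Math.} 8 (2021).
\bibitem{B2} C. Bertucci, Monotone solutions for mean field games master equations: continuous state space and common noise, \emph{Comm. Partial Differential Equations} 48 (2023).
\bibitem{BLL} C. Bertucci, J.-M. Lasry and P.-L. Lions, On Lipschitz solutions of mean field games master equations, \emph{J. Funct. Anal.} 287 (2024).
\bibitem{Brezis} H. Brezis, \emph{Functional analysis, Sobolev spaces and partial differential equations}, Springer, 2011.
\bibitem{BB} H. Brezis and F. E. Browder, Nonlinear integral equations and systems of Hammerstein type, \emph{Adv. Math.} 18 (1975).
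\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry and P.-L. Lions, \emph{The master equation and the convergence problem in mean field games}, Princeton University Press, 2019.
\bibitem{CS} P. Cardaliaguet and P. E. Souganidis, Monotone solutions of the master equation for mean field games with idiosyncratic noise, \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{CCD} J.-F. Chassagneux, D. Crisan and F. Delarue, A probabilistic approach to classical solutions of the master equation for large population equilibria, \emph{Mem. Amer. Math. Soc.} 280 (2022).
\bibitem{Cs} I. Csisz\'ar, $I$-divergence geometry of probability distributions and minimization problems, \emph{Ann. Probab.} 3 (1975).
\bibitem{GMMZ} W. Gangbo, A. R. M\'esz\'aros, C. Mou and J. Zhang, Mean field games master equations with nonseparable Hamiltonians and displacement monotonicity, \emph{Ann. Probab.} 50 (2022).
\bibitem{Hu} Y. Hu, On the solution of forward-backward SDEs with monotone and continuous coefficients, \emph{Nonlinear Anal.} 42 (2000).
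\bibitem{HP} Y. Hu and S. Peng, Solution of forward-backward stochastic differential equations, \emph{Probab. Theory Related Fields} 103 (1995).
\bibitem{Key} M. Keyworth, A class of coupled forward-backward systems under general filtrations, arXiv:2611.27662 (2026).
\bibitem{LL} J.-M. Lasry and P.-L. Lions, Mean field games, \emph{Jpn. J. Math.} 2 (2007).
\bibitem{LLMW} M. Li, X. Liu, C. Mou and Z. Wu, Master equations for mean field game of controls: a unification of weak solution notions, arXiv:2609.16524 (2026).
\bibitem{Lions} P.-L. Lions, Lectures on mean field games, Coll\`ege de France.
\bibitem{M} C. Meynard, Monotone solutions to mean field games master equation in the $L^2$-monotone setting, arXiv:2505.10045 (2025).
\bibitem{M2} C. Meynard, Extragradient methods for mean field games of controls and mean field type FBSDEs, arXiv:2602.14621 (2026).
\bibitem{Minty} G. J. Minty, Monotone (nonlinear) operators in Hilbert space, \emph{Duke Math. J.} 29 (1962).
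\bibitem{NW} M. Nutz and J. Wiesel, Entropic optimal transport: convergence of potentials, \emph{Probab. Theory Related Fields} 184 (2022).
\bibitem{RT} L. R\"uschendorf and W. Thomsen, Note on the Schr\"odinger equation and $I$-projections, \emph{Statist. Probab. Lett.} 17 (1993).
\end{thebibliography}
\end{document}
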